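\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=magenta,linkcolor=magenta]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\RR}{\mathbb{R}}

\begin{document}
\title[Correlated equilibrium polytopes of generic games]{A short proof of the dimension theorem for correlated equilibrium polytopes of generic games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Draisma, Hoyer, and Portakal (2026) showed that the correlated equilibrium polytope of a generic finite game is affinely isomorphic to the full-dimensional correlated equilibrium polytope of a subgame. We give a short proof, for any number of players and with the same oriented-matroid definition of genericity. It rests on two explicit perturbations of the payoffs, and the only game-theoretic result it uses is the existence of correlated equilibria.
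\end{abstract}
\maketitle

\section{Introduction}

A correlated equilibrium, in the sense of Aumann \cite{Aum}, is a lottery over strategy profiles such that no player, when told only their own component of the outcome, gains by playing something else. This requirement is linear in the lottery, so the correlated equilibria of a finite game $G$ form a polytope $P_G$. It is called full-dimensional if it has the dimension of the simplex of all lotteries.

Which dimensions occur for generic games? Viossat \cite{Vio} ruled out codimension one for almost all games in which at least two players have a choice. Brandenburg, Hollering, and Portakal \cite{BHP} defined genericity through the maximal minors of the constraint matrix (Definition~\ref{def:generic}). They conjectured that for generic $2\times m$ games, every polytope of deficient dimension already occurs as the full-dimensional polytope of a smaller game. Draisma, Hoyer, and Portakal proved the following more general result, and the purpose of this note is to simplify its proof.

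\begin{theorem}[{\cite[Theorem 2.7]{DHP}}]\label{thm:intro}
If $G$ is generic and $P_G$ is not full-dimensional, then $P_G$ is affinely isomorphic to $P_{\widetilde G}$ for some proper subgame $\widetilde G$ whose polytope $P_{\widetilde G}$ is full-dimensional.
\end{theorem}

We prove the precise form of this result, which identifies the subgame (Theorem~\ref{thm:main}). The second theorem of \cite{DHP} is a special case of it.

\begin{theorem}[{\cite[Theorem 3.12]{DHP}}]\label{thm:second}
If $G$ is generic and some correlated equilibrium gives positive marginal probability to every pure strategy, then $P_G$ is full-dimensional or a single point.
\end{theorem}

The proof in \cite{DHP} improves a correlated equilibrium step by step. It uses an iterative balancing procedure, an induction on the number of zero entries, a further induction on the number of distinct conditional distributions, and Harsanyi's theorem \cite{Har} on the generic finiteness of the set of Nash equilibria. We need none of these. Instead we determine directly which constraints hold with equality on all of $P_G$. Such constraints also govern Myerson's dual reduction \cite{Mye}, where they appear under the name of jeopardization.

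Three ideas come from \cite{DHP}: perturbing the payoffs within an oriented matroid stratum, grouping strategies with proportional slices, and adding equilibria of the resulting subgames. Proposition~\ref{prop:slices} and Lemma~\ref{lem:block} below are the counterparts of Proposition 3.5 and Lemma 3.9 there. Our two perturbations are also known from other settings. The first adds a spherical scoring rule to the payoffs; payoffs of this kind are used to make a prescribed distribution a strict correlated equilibrium in \cite{MWCZX,KRV,AK}. The second rescales payoffs and probabilities by reciprocal factors, as in \cite{APSV} and \cite[Section 3.2]{MGP}. The simplification comes from applying the first to the whole linear span of $P_G$ and the second inside a single subgame.

\section{Preliminaries}

A game $G=(n,S,X)$ consists of players $1,\dots,n$, a product $S=\prod_i S^{(i)}$ of nonempty finite strategy sets, and payoff tensors $X^{(1)},\dots,X^{(n)}\in\RR^S$. Put $D:=|S|$. For $q\in\RR^S$ and $k\in S^{(i)}$, the \emph{slice} $q_{-i,k}$ is the vector, indexed by $\prod_{j\ne i}S^{(j)}$, of the entries $q_s$ with $s_i=k$. We use the standard inner product and the Euclidean norm on slices.

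\begin{definition}
The \emph{constraints} of $G$ are the inequalities $q_s\ge0$ for $s\in S$, together with the \emph{incentive constraints}
\[
H^G_{i,k,\ell}(q):=\bigl\langle X^{(i)}_{-i,k}-X^{(i)}_{-i,\ell},\,q_{-i,k}\bigr\rangle\ge0
\]
for all players $i$ and distinct $k,\ell\in S^{(i)}$. The \emph{correlated equilibrium polytope} $P_G$ is the set of solutions with $\sum_s q_s=1$. It is \emph{full-dimensional} if $\dim P_G=D-1$. We write $L_G\subseteq\RR^S$ for the linear span of $P_G$, and call a constraint \emph{tight} if it holds with equality on all of $P_G$.
\end{definition}

We refer to constraints by their labels $s$ and $(i,k,\ell)$, so that they can be compared between games with the same strategy sets. For every finite game, $P_G$ is nonempty \cite{Nash,HS}.

A product $B=\prod_iB^{(i)}$ of nonempty subsets $B^{(i)}\subseteq S^{(i)}$ defines a \emph{subgame} $G|_B$ by restriction of the payoffs. We regard $\RR^B$ as a subspace of $\RR^S$ by extending tensors by zero. Thus $P_{G|_B}$ consists of the probability distributions supported on $B$ that satisfy the constraints $(i,k,\ell)$ with $k,\ell\in B^{(i)}$.

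\begin{definition}[{\cite{BHP}, \cite[Definition 2.4]{DHP}}]\label{def:generic}
Let $A_G$ be the matrix whose rows are the coefficient vectors of the constraints. Its $D\times D$ minors are polynomials in the payoffs. The game $G$ is \emph{generic} if each of these polynomials is either identically zero or nonzero at $X$.
\end{definition}

The next lemma collects the standard polyhedral facts that we need. Genericity enters the proof only through part (3).

\begin{lemma}\label{lem:tight}
Let $G$ be a game.
\begin{enumerate}
\item Some $p\in P_G$ satisfies all non-tight constraints strictly.
\item If $q\in\RR^S$ satisfies all tight constraints, then $q\in L_G$. In particular, $q$ satisfies them with equality.
\item If $G$ is generic, then every game with sufficiently close payoffs is generic and has the same tight constraints.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Take the average of the vertices of $P_G$.

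(2) For small $\varepsilon>0$, the tensor $p+\varepsilon q$ satisfies all constraints. It is therefore a multiple of a point of $P_G$, and so $q\in L_G$.

(3) The signs of the maximal minors are constant near $X$, so it suffices to show that they determine the tight constraints. For a list $I$ of $D-1$ rows of $A_G$, define $v_I\in\RR^S$ by $\langle a,v_I\rangle=\det(I,a)$ for all $a\in\RR^S$. The cone $\{q\mid A_Gq\ge0\}$ is pointed, so it is generated by its extreme rays. Each of these is orthogonal to $D-1$ independent rows, and hence is generated by some $\pm v_I$. So a constraint is non-tight if and only if its entry is positive in some nonnegative vector of the form $\pm A_Gv_I$. The entries of $A_Gv_I$ are zeros or maximal minors, up to signs given by the order of the rows.
\end{proof}

Here is the precise form of Theorem~\ref{thm:intro}.

\begin{theorem}[{\cite[Theorem 3.13]{DHP}}]\label{thm:main}
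Let $G$ be generic, and put
\[
T^{(i)}:=\{k\in S^{(i)}\mid q_{-i,k}\ne0\text{ for some }q\in P_G\},\qquad T:=\prod_iT^{(i)}.
\]
Then $P_G=P_{G|_T}$, and this polytope has dimension $|T|-1$ or $0$.
\end{theorem}

\section{Proof of the main theorem}

The first perturbation shows that a tight incentive constraint forces two slices to be proportional. Note that the tensor $q$ below may have negative entries.

\begin{proposition}\label{prop:slices}
Let $G$ be generic, let $(i,k,\ell)$ be tight, and let $q\in L_G$ with $q_{-i,k}\ne0$. Then $q_{-i,\ell}$ is a positive multiple of $q_{-i,k}$.
\end{proposition}

\begin{proof}
For $a\in S^{(i)}$ put $u_a:=q_{-i,a}/\|q_{-i,a}\|$, or $u_a:=0$ if this slice is zero. Obtain $G'$ from $G$ by adding $\varepsilon u_a$ to $X^{(i)}_{-i,a}$ for every $a$, where $\varepsilon>0$ is so small that the tight constraints stay the same. Only the incentive constraints of player $i$ change, and
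\[
H^{G'}_{i,a,b}(q)-H^G_{i,a,b}(q)=\varepsilon\,\|q_{-i,a}\|\,\bigl(1-\langle u_a,u_b\rangle\bigr)\ge0
\]
by the Cauchy--Schwarz inequality. So $q$ satisfies the tight constraints in $G'$ as well as in $G$. By Lemma~\ref{lem:tight}(2), it satisfies them with equality in both games. Taking $(a,b)=(k,\ell)$ gives $\langle u_k,u_\ell\rangle=1$, that is, $u_\ell=u_k$.
\end{proof}

From now on, fix a generic game $G$ and a point $p$ as in Lemma~\ref{lem:tight}(1). The support of $p$ contains that of every other point of $P_G$, so $p_{-i,k}\ne0$ exactly when $k\in T^{(i)}$.

\begin{definition}
Partition $T^{(i)}$ into \emph{classes} by placing $k$ and $\ell$ together when $p_{-i,\ell}$ is a positive multiple of $p_{-i,k}$. A \emph{block} is a product of classes, one for each player.
\end{definition}

For $k\in T^{(i)}$ and $\ell\in S^{(i)}\setminus\{k\}$, we have
\begin{equation}\label{eq:class}
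(i,k,\ell)\text{ is tight}\iff \ell\text{ lies in the class of }k.
\end{equation}
The forward implication is Proposition~\ref{prop:slices} with $q=p$. Conversely, if $p_{-i,\ell}=c\,p_{-i,k}$ with $c>0$, then $0\le H^G_{i,\ell,k}(p)=-c\,H^G_{i,k,\ell}(p)\le0$, so $(i,k,\ell)$ is tight by the choice of $p$.

\begin{lemma}\label{lem:block}
If $B$ is a block and $G'$ has the same tight constraints as $G$, then $P_{G'|_B}\subseteq L_{G'}$.
\end{lemma}

\begin{proof}
Let $q\in P_{G'|_B}$. Since $q\ge0$, by Lemma~\ref{lem:tight}(2) it is enough to check each tight incentive constraint $(i,k,\ell)$. If $k\notin B^{(i)}$, it holds because $q_{-i,k}=0$. If $k\in B^{(i)}$, then $\ell\in B^{(i)}$ by \eqref{eq:class}, so it is a constraint of $G'|_B$.
\end{proof}

The second perturbation shows that only the two extreme partitions of $T$ into blocks can occur.

\begin{proposition}\label{prop:dichotomy}
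Either every class is a singleton, or $T$ is a single block.
\end{proposition}

\begin{proof}
Suppose that player $i$ has distinct strategies $k,\ell$ in the same class. We claim that every other player has only one class. If not, there are disjoint blocks $B,C$ with $k,\ell\in B^{(i)}=C^{(i)}$. Choose $q\in P_{G|_B}$ and $r\in P_{G|_C}$. Both lie in $L_G$ by Lemma~\ref{lem:block}, and both have a nonzero slice indexed by an element of $B^{(i)}$. By \eqref{eq:class} and Proposition~\ref{prop:slices}, the slices $q_{-i,k}$ and $r_{-i,k}$ are then nonzero. Their supports are disjoint, so they are linearly independent.

For $\lambda>0$, obtain $q^\lambda$ from $q$ by multiplying the slice $q_{-i,k}$ by $\lambda$. Obtain $G_\lambda$ from $G$ by dividing $X^{(j)}_s$ by $\lambda$ for all $j\ne i$ and all $s\in B$ with $s_i=k$. Then $q^\lambda$ satisfies the constraints of $G_\lambda|_B$. Indeed, the value of each incentive constraint of player $i$ is multiplied by $1$ or $\lambda$. For a player $j\ne i$, the factors $\lambda$ and $1/\lambda$ cancel term by term, because a deviation by $j$ does not change $s_i$. Thus $q^\lambda$ is a multiple of a point of $P_{G_\lambda|_B}$. Also $r\in P_{G_\lambda|_C}$, since the payoffs on $C$ are unchanged.

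For $\lambda$ near $1$, the game $G_\lambda$ is generic and has the same tight constraints as $G$. So $q^\lambda+r\in L_{G_\lambda}$ by Lemma~\ref{lem:block}, and Proposition~\ref{prop:slices}, applied to $G_\lambda$, shows that
\[
q_{-i,\ell}+r_{-i,\ell}\quad\text{is a positive multiple of}\quad\lambda\,q_{-i,k}+r_{-i,k}.
\]
The vector on the left does not depend on $\lambda$, while two different values of $\lambda$ give linearly independent vectors on the right. This contradiction proves the claim.

It remains to see that player $i$ has only one class too. If $|T^{(j)}|\ge2$ for some $j\ne i$, apply the claim to $j$ in place of $i$. Otherwise, the slices $p_{-i,a}$ with $a\in T^{(i)}$ are all supported on the same single position, so they are positive multiples of each other.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By the definition of $T$, we have $L_G\subseteq\RR^T$ and $P_G\subseteq P_{G|_T}$. We treat the two cases of Proposition~\ref{prop:dichotomy}.

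\emph{Case 1: $T$ is a single block.} Let $q\in L_G$ and $s\in T$ with $q_s\ne0$. By \eqref{eq:class} and Proposition~\ref{prop:slices}, we have $q_{s'}\ne0$ for every $s'\in T$ that differs from $s$ in one coordinate, and hence for every $s'\in T$. So evaluation at any one element of $T$ is injective on $L_G$, and $L_G$ is a line. Lemma~\ref{lem:block} gives $P_G\subseteq P_{G|_T}\subseteq L_G$, so the two polytopes are the same single point.

\emph{Case 2: every class is a singleton.} Each element of $T$ forms a block, so $L_G=\RR^T$ by Lemma~\ref{lem:block}. Hence $\dim P_G=|T|-1$. It remains to show that every $q\in P_{G|_T}$ satisfies every constraint $(i,k,\ell)$ of $G$. We may assume that $\mu:=q_{-i,k}$ is nonzero, so that $k\in T^{(i)}$.

Choose $m\in S^{(i)}$ maximizing $\langle X^{(i)}_{-i,m},\mu\rangle$. Let $r\ge0$ be the tensor with $r_{-i,m}=\mu$ and $r_{-i,a}=0$ for $a\ne m$. By the choice of $m$, it satisfies all incentive constraints of player $i$. It also satisfies each tight constraint $(j,a,b)$ with $j\ne i$, since \eqref{eq:class} forces $a\notin T^{(j)}$ and therefore $r_{-j,a}=0$. By Lemma~\ref{lem:tight}(2), we get $r\in L_G=\RR^T$, so $m\in T^{(i)}$. Now $q\in P_{G|_T}$ and the choice of $m$ give
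\[
\langle X^{(i)}_{-i,k},\mu\rangle\ge\langle X^{(i)}_{-i,m},\mu\rangle\ge\langle X^{(i)}_{-i,\ell},\mu\rangle,
\]
which is the required constraint.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:intro} and~\ref{thm:second}]
Theorem~\ref{thm:second} is the case $T=S$ of Theorem~\ref{thm:main}. For Theorem~\ref{thm:intro}, let $\widetilde G$ be any subgame with one strategy per player if $P_G$ is a point, and let $\widetilde G:=G|_T$ otherwise. In both cases $P_{\widetilde G}$ is full-dimensional and affinely isomorphic to $P_G$. The subgame is proper because $P_G$ is not full-dimensional.
\end{proof}

\begin{example}
Matching Pennies falls under Case 1, and Bach or Stravinsky under Case 2. To see where genericity is needed, duplicate a column of Matching Pennies:
\[
X^{(1)}=-X^{(2)}=\begin{pmatrix}1&-1&-1\\-1&1&1\end{pmatrix}.
\]
The incentive constraints give $p_{12}\ge p_{22}$, $p_{13}\ge p_{23}$, and
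$p_{11}\ge p_{12}+p_{13}\ge p_{22}+p_{23}\ge p_{21}\ge p_{11}$. So they are all tight, and
\[
P_G=\left\{\frac14\begin{pmatrix}1&t&1-t\\1&t&1-t\end{pmatrix}\;\middle|\;0\le t\le1\right\}.
\]
Here $T=S$, but $P_G$ is a segment. The conclusion of Proposition~\ref{prop:slices} fails at $t=0$, where the second column vanishes and the first does not.
\end{example}

\end{document}
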